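\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\U}{\mathfrak U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\Lo}{\otimes^{\mathbf L}}

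\begin{document}
\title[Extensions in generalized cyclotomic quotients]{Extensions in generalized cyclotomic quotients and the homology of coloured unknots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be any finite dimensional simple Lie algebra and let $\lambda,\mu$ be dominant weights. Consider the generalized cyclotomic quotient which categorifies the tensor product of the simple modules of lowest weight $-\mu$ and highest weight $\lambda+\mu$. It has a distinguished simple module $L$. We prove that $\Ext^*(L,L)$ is the homology of an explicit Koszul complex. For $\lambda=0$ this computes Webster's homology of the unknot for every simple Lie algebra and every colour. We also show that the $\Ext$-algebra of $L$ over the Kac--Moody $2$-category itself is an exterior algebra, and we find the degrees of its generators.
\end{abstract}
\maketitle

\section{Introduction}
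All algebras and categories in this paper are linear over $\Bbbk=\mathbb C$.

Let $\g$ be a finite dimensional simple Lie algebra with simple roots $\alpha_i$ $(i\in I)$, positive roots $\Phi^+$ and Weyl vector $\rho$. Give the short roots square length $2$. Write $d_\alpha=(\alpha,\alpha)/2$ and $d_i=d_{\alpha_i}$, let $|\alpha|$ be the height of $\alpha$, and put $\kappa_i=\langle\kappa,\alpha_i^\vee\rangle$ for a weight $\kappa$. Fix dominant weights $\lambda,\mu$ and set
\[
\nu=\lambda+\mu,\qquad m_\alpha=\langle\mu,\alpha^\vee\rangle .
\]

Webster \cite{We2,We3} categorified the tensor product $\tilde V(-\mu)\otimes V(\nu)$ of a lowest and a highest weight module by a generalized cyclotomic quotient $\cG$ of the Kac--Moody $2$-category $\U$. In (affine) type $A$ such quotients are isomorphic to quotients of Heisenberg categories \cite{BSW}. These include the cyclotomic oriented Brauer categories, for which Gao, Rui and Song \cite{GRS} gave a direct proof of the categorification theorem. These results describe simple, standard and projective modules, but they do not compute extensions between simple modules.

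Let $A$ be the locally unital algebra of $\cG$. Exactly one simple $A$-module $L$ is not killed by the idempotent of the generating object. It accounts for the summand $V(\lambda)$ of $\tilde V(-\mu)\otimes V(\nu)$. When $\lambda=0$, the space $\Ext_A^*(L,L)$ is the value of Webster's link homology \cite{We1} on the unknot coloured by $V(\mu)$. It is thus the categorification of the quantum dimension of $V(\mu)$.

Few cases of this space have been computed. For minuscule $\mu$ the unknot homology was recently obtained in all types by Aganagic \cite{Ag}, using Floer theory. For $\g=\mathfrak{sl}_2$ and $\mu=2$ it is already infinite dimensional \cite{FSS,SS,We1}. For the coloured unknot defined by infinite torus braids, Gorsky, Oblomkov and Rasmussen \cite{GOR} conjectured a Koszul model. Ballinger, Gorsky, Hogancamp and Wang \cite{BGHW} showed that this model, and its analogue for symmetric powers in type $A$, is a page of a spectral sequence converging to the homology. We know of no published formula for a non-minuscule colour outside type $A$. This paper gives one for all $\g$, $\lambda$ and $\mu$.

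Write $\g=\tilde\g^\Gamma$, where $\tilde\g$ is simply laced and $\Gamma$ is a cyclic group of diagram automorphisms of order $\max d_\alpha$. Thus $\tilde\g=\g$ in types $ADE$, and $\tilde\g$ has type $D_{n+1},A_{2n-1},E_6,D_4$ when $\g$ has type $B_n,C_n,F_4,G_2$. Let $\Gamma$ act faithfully on the supercommutative algebra $\Omega=\Bbbk[z]\oplus\Bbbk[z]dz$ by rescaling $z$. For $\alpha\in\Phi^+$ put
\[
z_\alpha=z^{d_\alpha},\qquad \Omega_\alpha=\Bbbk[z_\alpha]\oplus\Bbbk[z_\alpha]dz_\alpha,
\]
and abbreviate these to $z_i,\Omega_i$ when $\alpha=\alpha_i$. Choose a root $\tilde\alpha$ of $\tilde\g$ above each $\alpha$, so that adjacent simple roots have adjacent lifts, and choose an $\mathfrak{sl}_2$-triple $e_{\tilde\alpha},h_{\tilde\alpha},f_{\tilde\alpha}$. For $a\in\Omega_\alpha$ define
\[
e_\alpha(a)=\sum_{\gamma\in\Gamma/\Gamma_{\tilde\alpha}}\gamma(e_{\tilde\alpha}\otimes a)\ \in\ \g_\Omega:=(\tilde\g\otimes\Omega)^\Gamma,
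\]
and define $h_\alpha(a)$, $f_\alpha(a)$ in the same way. In types $ADE$ one simply has $e_\alpha(a)=e_\alpha\otimes a$. Put
\begin{equation}\label{flam}
f_\lambda=\sum_{i\in I}f_i(z_i^{\lambda_i}dz_i).
\end{equation}

\begin{Defn}\label{Kos}
Take even variables $a_{\alpha,k}$ and odd variables $\xi_{\alpha,k}$, where $\alpha\in\Phi^+$ and $0\le k<m_\alpha$. Put $X=\sum a_{\alpha,k}\,e_\alpha(z_\alpha^k)$, and let $s_{\alpha,k}$ be the coefficient of $e_\alpha(z_\alpha^kdz_\alpha)$ in $e^{-\ad X}f_\lambda$. Define
\[
K(\lambda,\mu)=\Bbbk[a_{\alpha,k}]\otimes\Lambda[\xi_{\alpha,k}],\qquad da_{\alpha,k}=0,\qquad d\xi_{\alpha,k}=s_{\alpha,k}.
\]
With $t$ recording cohomological degree and $q$ internal degree, the variables have degrees
\[
a_{\alpha,k}:\ t^{2|\alpha|}q^{2(\lambda+\rho,\alpha)+2d_\alpha k},\qquad
\xi_{\alpha,k}:\ t^{2|\alpha|+1}q^{2(\lambda+\rho,\alpha)+2d_\alpha(k+1)} .
\]
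Let $Z(\lambda,\mu)=\Bbbk[a_{\alpha,k}]/(s_{\alpha,k})$.
\end{Defn}

We give an $\Ext$-group the internal degrees of the dual $\Tor$-group. Our main result is the following.

\begin{Theorem}\label{main}
For every simple Lie algebra $\g$ and all dominant weights $\lambda,\mu$, the algebra $Z(\lambda,\mu)$ embeds in the Yoneda algebra $\Ext^*_A(L,L)$, and there is an isomorphism of bigraded $Z(\lambda,\mu)$-modules
\[
\Ext_A^*(L,L)\cong H\big(K(\lambda,\mu)\big).
\]
\end{Theorem}

In types $ADE$, the map $X\mapsto e^Xz^\mu$ parametrizes the open cell of the orbit $\mathrm{Gr}^\mu$ in the affine Grassmannian. Then $K(\lambda,\mu)$ is the Koszul complex of the vector field $\sum z^{\lambda_i}f_i$ on this cell. For $\mathfrak{sl}_2$ the equations are $z^\lambda a(z)^2\equiv0\pmod{z^\mu}$, and for $\lambda=0$ this is the complex of \cite{GOR}. We do not determine the Yoneda product beyond the module structure stated in the theorem.

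\begin{Cor}\label{unknot}
For every $\g$ and $\mu$, Webster's homology of the unknot coloured by $V(\mu)$ is $H(K(0,\mu))$, up to an overall shift of the two gradings. In particular its Poincar\'e series is a rational function.
\end{Cor}

The next corollary makes two cases explicit. Part (1) is the ring isomorphism expected in \cite{We1}. Part (2) includes the smallest non-trivial colour of $E_8$.

\begin{Cor}\label{examples}
Suppose that $\g$ is simply laced and $\lambda=0$.
\begin{itemize}
\item[(1)] If $\mu$ is minuscule, then $\Ext_A^*(L,L)\cong H^*(G/P_\mu)$ as algebras, where $G/P_\mu$ is the corresponding flag variety.
\item[(2)] Let $\mu$ be the highest root, let $h$ be the Coxeter number and let $n_i$ $(i\in I)$ be the exponents. Put $T=t^2q^2$ and $Y=t^{2h-2}q^{2h}$. The Poincar\'e series of $\Ext^*_A(L,L)$ is
\[
\sum_{i\in I}\left(\frac{T^{n_i-1}-T^{2h-1-n_i}}{1-T}+\frac{Y\,(T^{n_i-1}+tq^2\,T^{2h-2-n_i})}{1-Y}\right).
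\]
\end{itemize}
\end{Cor}

We also compute the extensions of $L$ before passing to the quotient.

\begin{Theorem}\label{exterior}
The Yoneda algebra of $L$ as a module over $\U1_\lambda$ is an exterior algebra on odd generators. Its Poincar\'e series is
\[
\prod_{i\in I}\prod_{k\ge1}\big(1+tq^{2d_ik}\big)\prod_{\alpha\in\Phi^+}\prod_{k\ge0}
\frac{1+t^{2|\alpha|+1}q^{2(\lambda+\rho,\alpha)+2d_\alpha(k+1)}}{1+t^{2|\alpha|-1}q^{2(\lambda+\rho,\alpha)+2d_\alpha k}} .
\]
\end{Theorem}

The proof treats $\Ext^*_A(L,L)$ as the cohomology of a homogeneous space. The bar complex $B_\lambda$ of $L$ over $\U1_\lambda$ is a dg bialgebra. We construct a map from a model of $B_\nu$ to $B_\lambda$, and show that the bar complex of $L$ over $A$ is $B_\lambda\Lo_{B_\nu}\Bbbk$. Next we filter $B_\lambda$ and identify the first page with the enveloping algebra of a dg Lie subalgebra of $\g_\Omega$. A formality argument then shows that passing to the first page does not change the answer.

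Several ingredients come from earlier work. Lemma~\ref{ses} is the analogue for $\U$ of \cite[Lemma~3.8]{GRS}. The use of partial traces in Lemma~\ref{shift} is in the spirit of \cite{KK}. Current algebras were found in the zeroth Hochschild homology of $\U$, in types $ADE$, in \cite{BHLW}. Lemma~\ref{homog} is modelled on the collapse theorem for homogeneous spaces \cite{Mu}. Its proof uses tensor products of cones as in \cite{BC}, and a characteristic zero version of Horel's formality theorem \cite{Ho}.

Section~2 collects what we need about $\U$, $\cG$ and $\g_\Omega$. Section~3 relates the bar complexes of $\U$ and $\cG$, and Section~4 computes the first page. The results above are proved in Section~5.

\section{Generalized cyclotomic quotients}

\subsection{The $2$-category $\U$}
Let $(a_{ij})$ be the Cartan matrix. Let $\U$ be the graded $2$-category of \cite{KL3,Ro}, normalized as in \cite{Br}. We take $Q_{ij}(u,v)=\pm(u^{-a_{ij}}-v^{-a_{ji}})$ for $a_{ij}<0$ and $Q_{ij}=1$ for $a_{ij}=0$. In finite type every other choice is obtained by rescaling.

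A \emph{word} $X$ is a sequence of letters $E_i,F_i$. These have weights $\alpha_i,-\alpha_i$, and $\ell(X)$ is the length of $X$. A word $F_{\mathbf i}E_{\mathbf j}$ is \emph{ordered}, and a word $E_{\mathbf i}F_{\mathbf j}$ is \emph{reverse ordered}. Let $\cB_\kappa$ be the category whose objects are the words and whose morphisms $\cB_\kappa(X,Y)$ are the $2$-morphisms $X1_\kappa\to Y1_\kappa$ of all degrees. We write $\otimes$ for horizontal composition.

The generating $2$-morphisms are the dot $x$ on $E_i$, of degree $2d_i$, the crossing $\tau:E_iE_j\to E_jE_i$, and the cups and caps
\[
\eta:\emptyset\to E_iF_i,\qquad \varepsilon:F_iE_i\to\emptyset,\qquad
\eta':\emptyset\to F_iE_i,\qquad \varepsilon':E_iF_i\to\emptyset .
\]
The pairs $(\eta,\varepsilon)$ and $(\eta',\varepsilon')$ are adjunctions, and dots slide along all cups and caps. If the outer region has weight $\kappa$, then $\eta'$ and $\varepsilon$ have degree $d_i(1+\kappa_i)$, and $\eta$ has degree $d_i(1-\kappa_i)$. Dots and crossings on the letters $F$, and the degree zero sideways crossing $\sigma:F_jE_i\to E_iF_j$, are defined from $x$ and $\tau$ using only $\eta$ and $\varepsilon$. Dots and crossings satisfy the relations of the quiver Hecke algebras $R=\bigoplus_\beta R_\beta$ of \cite{KL1,Ro}. We write $R^E$ and $R^F$ for the two copies of $R$.

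We use the following standard relations; see \cite{Br,KL3}, and \cite{BSW,We3} for the generating function form.
\begin{itemize}
\item[(R1)] The map $\sigma$ is invertible for $i\ne j$. For $i=j$, the map $\sigma$ and finitely many maps $\varepsilon x^k$ form a split monomorphism out of $F_iE_i$. Dually, $\sigma$ and finitely many maps $x^k\eta$ form a split epimorphism onto $E_iF_i$. Modulo morphisms factoring through shorter words, $\sigma$ is invertible and dots and crossings slide through it.
\item[(R2)] There are bubbles $b_{i,k}\in\End(1_\kappa)$ of degree $2d_ik$, for $k\ge1$. Put $b_i(u)=1+\sum_kb_{i,k}u^{-k}$. If the leftmost region has weight $\kappa$, then
\begin{align}
\varepsilon\circ x^m\eta'&=\big[u^{m+\kappa_i}b_i(u)\big]_{u^{-1}},\label{circle}\\
(\varepsilon\otimes E_i)\circ(F_i\otimes\tau)\circ(x^m\eta'\otimes E_i)&=\pm\big[u^{m+\kappa_i}b_i(u)\otimes(u-x)^{-1}\big]_{u^{-1}}.\label{curl}
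\end{align}
Here $[\ ]_{u^{-1}}$ is the coefficient of $u^{-1}$, and the sign does not depend on $m$ or $\kappa$.
\item[(R3)] We have $b_i(u)\otimes E_j=(E_j\otimes b_i(u))\circ\chi_{ij}$. Here $\chi_{ii}=(1-xu^{-1})^2$, $\chi_{ij}=(1-x^{-a_{ji}}u^{a_{ij}})^{-1}$ if $a_{ij}<0$, and $\chi_{ij}=1$ if $a_{ij}=0$. The same holds for $F_j$ with $\chi_{ij}^{-1}$.
\end{itemize}
Let $\Pi=\Bbbk[b_{i,k}]$, and let $\Pi_+$ be the ideal generated by the $b_{i,k}$. A diagram is \emph{reduced} if it has no closed strands, no strand crosses itself, and no two strands cross twice.

\begin{Theorem}[{\cite{KL3}, \cite[Theorem~A]{We3}}]\label{basis}
For each matching of the letters of $X$ and $Y$ which respects colours and orientations, choose a reduced diagram and a point on each of its strands. These diagrams, with arbitrary numbers of dots at the chosen points, form a basis of $\cB_\kappa(X,Y)$ over $\Pi$, where $\Pi$ acts in the rightmost region.
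\end{Theorem}

\subsection{Standard modules}
Fix $\kappa$ and omit it from the notation. A left (resp.\ right) module is a covariant (resp.\ contravariant) graded linear functor to vector spaces. Let $\cI_m$ be the ideal of $\cB$ generated by the words of length less than $m$. Let $\bar\cB_m$ be the full subcategory of $\cB/\cI_m$ on the words of length $m$. For a right $\bar\cB_m$-module $V$ define
\[
\Delta(V)(Y)=V\otimes_{\bar\cB_m}(\cB/\cI_m)(Y,-).
\]
For $\ell(X)=m$ put $\bar P_X=\bar\cB_m(-,X)$ and $\Delta(X)=\Delta(\bar P_X)=(\cB/\cI_m)(-,X)$.

We draw the basis diagrams in the form $y\circ g\circ c$. Here $c$ has no cups, $y$ has no caps, and the through strands of $c$ and $y$ carry no dots and do not cross each other. The middle part $g$ has neither cups nor caps, and it carries the bubbles.

\begin{Lemma}\label{triang}
\begin{itemize}
\item[(1)] The basis diagrams with fewer than $m$ through strands form a basis of $\cI_m$. Hence $\Delta(V)(Y)=\bigoplus_cV(Z_c)\otimes c$, where $c:Y\to Z_c$ runs over the diagrams of type $c$ with $\ell(Z_c)=m$.
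\item[(2)] The module $\cI_m(-,X)$ has a finite resolution by direct sums of shifted modules $\cB(-,Z)$ with $\ell(Z)<m$.
\item[(3)] We have $\bar\cB_m=\bar\cB_m^\circ\otimes\Pi$, where $\bar\cB_m^\circ$ is generated by dots, crossings and $\sigma^{\pm1}$. In $\bar\cB^\circ_m$ every word is isomorphic to an ordered word, and the morphisms between ordered words are given by $R^F\otimes R^E$.
\end{itemize}
\end{Lemma}
\begin{proof}
For (1), we show by induction on $\ell(Z)$ that a composite $X\to Z\to Y$ is a combination of basis diagrams with at most $\ell(Z)$ through strands. Expand both factors in the basis. A term whose first factor has a cup, or whose second factor has a cap, passes through a shorter word. The other terms have the form $y\circ g'\circ g\circ c$. Each term in the expansion of $g'\circ g$ is either of type $g$ or passes through a shorter word. This proves (1).

By (1), the module $(\cI_{k+1}/\cI_k)(-,X)$ is a direct sum of shifted modules $\Delta(Z)$ with $\ell(Z)=k$, indexed by the diagrams of type $y$. Since $\Delta(Z)=\cB(-,Z)/\cI_k(-,Z)$, part (2) follows by induction on $m$. Part (3) follows from (1) and (R1).
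\end{proof}

For a right $\cB$-module $N$, let $N(E_i-)$ be the module $Y\mapsto N(E_iY)$. This functor is exact, and by adjunction it sends $\cB(-,X)$ to $\cB(-,F_iX)$. We use the same notation for left modules and for $\bar\cB_m$-modules. For a projective right $\bar\cB_m$-module $V$, let $F_iV$ be the induced $\bar\cB_{m+1}$-module, so that $F_i\bar P_X=\bar P_{F_iX}$.

\begin{Lemma}\label{ses}
For projective $V$ there is an exact sequence
\[
0\longrightarrow\Delta\big(V(E_i-)\big)\longrightarrow\Delta(V)(E_i-)\longrightarrow\Delta(F_iV)\longrightarrow0 .
\]
It is natural in $V$, and it intertwines the dot on $E_i$ with the dot on $F_i$. The first map has degree zero, and the second has the degree of $\eta'$.
\end{Lemma}
\begin{proof}
The first map is $v\otimes c\mapsto v\otimes(E_i\otimes c)$. For $V=\bar P_X$, the second is induced by the adjunction $\cB(E_iY,X)\cong\cB(Y,F_iX)$. Naturality and the statement about dots are clear, so it suffices to check exactness for $V=\bar P_X$.

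The middle term has as a basis the diagrams $E_iY\to X$ without cups. Those in which the first letter lies on a through strand are the images of a basis of the first term. After adjunction they pass through a word of length $m-1$, so they map to zero. In the remaining diagrams the first letter lies on a cap. Bending this end upwards gives each diagram $Y\to F_iX$ without cups exactly once. These diagrams form a basis of the last term.
\end{proof}

The same arguments, with $(\eta,\varepsilon)$ in place of $(\eta',\varepsilon')$, give Lemmas~\ref{triang} and~\ref{ses} for left modules.

\subsection{The category $\cG$ and the module $L$}\label{secL}
Let $\cC_\kappa$ be the full subcategory of $\cB_\kappa$ whose objects are $\emptyset$ and the words of weight zero which begin with a letter $F$ and end with a letter $E$. It is strict monoidal. Let $\cS_\kappa\subset\cC_\kappa$ be the full subcategory of ordered words of weight zero.

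By (R1), every word is a summand of a sum of shifted ordered words of no greater length. These can be taken to begin with $F_i$ if the given word does. So $\cS_\kappa$, $\cC_\kappa$ and the weight zero part of $\cB_\kappa$ are Morita equivalent. The same is true of their subcategories of words of length at most $2n$.

Suppose that $\kappa$ is dominant. By adjunction, a composite $\emptyset\to F_iW\to\emptyset$ has the form $\varepsilon\circ(F_i\otimes g)\circ\eta'$ with $g\in\End(E_i)=\Pi[x]$. It lies in $\Pi_+$ by \eqref{circle}. Hence there is a left $\cC_\kappa$-module $L$ with $L(\emptyset)=\Pi/\Pi_+=\Bbbk$ which vanishes on all other objects. Let $L^*$ be the dual right module. We extend both to $\cB_\kappa$, by zero on words of non-zero weight. They vanish on every word which begins with a letter $F$.

\begin{Lemma}\label{vanish}
For every right module $N$ and every left module $M$ we have $N(E_i-)\Lo L=0$ and $L^*\Lo M(E_i-)=0$.
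\end{Lemma}
\begin{proof}
Resolve $N$ by representable modules. This gives a resolution of $N(E_i-)$ by modules $\cB(-,F_iX)$, and $L(F_iX)=0$. The second statement is proved in the same way.
\end{proof}

\begin{Defn}[{\cite{We2,BSW}}]
Let $\cJ$ be the smallest ideal of $\cB_\lambda$ which is stable under adding letters on the left and contains
\[
\Pi_+,\qquad x^{\mu_i}\in\End(E_i1_\lambda),\qquad x^{\nu_i}\in\End(F_i1_\lambda)\qquad(i\in I).
\]
The \emph{generalized cyclotomic quotient} is $\cG=\cB_\lambda/\cJ$, and $A=\bigoplus_{X,Y}\cG(X,Y)$.
\end{Defn}

\begin{Lemma}\label{J}
The submodule $\cJ(\emptyset,-)$ of $\cB_\lambda(\emptyset,-)$ is generated by $\Pi_+$ and the elements $x^{\mu_i}\eta'$ $(i\in I)$. In particular $L$ is an $A$-module.
\end{Lemma}
\begin{proof}
These elements lie in $\cJ$. Conversely, $\cJ(\emptyset,-)$ is generated by the elements $(W\otimes j)\circ g$, where $j$ is one of the listed generators of $\cJ$ and $g$ has source $\emptyset$. If $j\in\Pi_+$, this element is $g\circ j$. If $j=x^{\mu_i}$, then $g=(g'\otimes E_i)\circ\eta'$ by adjunction, so the element is a multiple of $x^{\mu_i}\eta'$. If $j=x^{\nu_i}$, it is likewise a multiple of $x^{\nu_i}\eta$. By \eqref{curl} we have $x^{\nu_i}\eta\equiv\pm\sigma\circ x^{\mu_i}\eta'$ modulo $\Pi_+$.
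\end{proof}

\subsection{Current algebras}
Write $\g_\Omega=\n_\Omega^-\oplus\h_\Omega\oplus\n_\Omega$. The $\alpha$-weight space of $\n_\Omega$ is $e_\alpha(\Omega_\alpha)$. Let $\h_\Omega^1$ be the odd part of $\h_\Omega$. Define the dg Lie algebra
\[
\fl_\lambda=\n_\Omega\oplus\h_\Omega^1,\qquad d=\ad f_\lambda .
\]
Give $z$ and $dz$ internal degree $2$. Give $e_\alpha(a)$ homological degree $2|\alpha|$ plus the form degree of $a$, and internal degree $2(\lambda+\rho,\alpha)+\deg a$. Use the same formulas, with $\alpha=0$, on $\h_\Omega^1$. Then $d$ has homological degree $-1$ and internal degree $0$, and it kills the odd part. Let $\iota$ be the odd derivation of $\g_\Omega$ given by contraction with $z\partial_z$.

\begin{Lemma}\label{lie}
\begin{itemize}
\item[(1)] The subspaces $e_i(\Omega_i)$ generate $\n_\Omega$.
\item[(2)] If $y\in U(\n_\Omega)$ commutes in $U(\g_\Omega)$ with all the elements $f_i(z_i^{\lambda_i+1})$, then $y$ is a scalar.
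\item[(3)] The differential is injective on the even part of $\fl_\lambda$.
\item[(4)] There is an embedding of bigraded dg Lie algebras $\varphi:\fl_\nu\to\fl_\lambda$ which fixes $\h_\Omega^1$ and sends $e_i(a)$ to $e_i(z_i^{\mu_i}a)$. It maps $e_\alpha(\Omega_\alpha)$ onto $e_\alpha(z_\alpha^{m_\alpha}\Omega_\alpha)$.
\end{itemize}
\end{Lemma}
\begin{proof}
For a weight $\kappa$, let $\mathsf t_\kappa$ be the $\Gamma$-invariant $\Bbbk(z)$-point of the adjoint torus of $\tilde\g$ with $\tilde\alpha_i(\mathsf t_\kappa)=z_i^{\kappa_i}$. Then $\varphi=\mathrm{Ad}\,\mathsf t_\mu$ sends $f_\nu$ to $f_\lambda$ and has the properties in (4).

For (1), let $\alpha$ be a non-simple positive root and choose $i$ with $(\alpha,\alpha_i)>0$. Since $\g_\Omega$ is a sum of finite dimensional $\g$-modules, $\ad e_i(1)$ maps its weight space $\alpha-\alpha_i$ onto its weight space $\alpha$.

For (2), note that $f_i(z_i^{\lambda_i+1})=\mathrm{Ad}(\mathsf t_{\lambda+\rho}^{-1})f_i(1)$. So, for each $\alpha$, the Lie algebra generated by these elements contains an element $f'_\alpha=f_\alpha(z_\alpha^N)$. The roots of $\tilde\g$ above $\alpha$ are mutually orthogonal. Hence $\ad f'_\alpha$ maps $e_\alpha(\Omega_\alpha)$ injectively into $\h_\Omega$. It maps the other weight spaces of $\n_\Omega$ to spaces of non-zero weight.

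Let $\bar y\in\Sym(\n_\Omega)$ be the principal symbol of $y$. The terms of $(\ad f'_\alpha)\bar y=0$ which involve $\h_\Omega$ are $\sum_a[f'_\alpha,e_\alpha(a)]\,\partial\bar y/\partial e_\alpha(a)$, where $a$ runs over a basis of $\Omega_\alpha$. So all partial derivatives of $\bar y$ vanish, and $y$ is a scalar.

Finally, $f_\lambda/dz$ is a principal nilpotent element of $\tilde\g(z)$. Its adjoint action is injective on the positive nilradical, which gives (3).
\end{proof}

\section{Bar constructions and the shift of weights}

\subsection{The bialgebra $B_\kappa$}
Let $\kappa$ be dominant and let $B_\kappa=B(\cC_\kappa)$ be the normalized bar complex $B(L^*,\cC_\kappa,L)$. In homological degree $m$ it is spanned by the symbols $[g_1|\cdots|g_m]$ for which $g_1\circ\cdots\circ g_m$ is defined and goes from $\emptyset$ to $\emptyset$. Cutting such a symbol at the object $\emptyset$ makes $B_\kappa$ a dg coalgebra. The cohomology of its graded dual is the Yoneda algebra of $L$.

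The category $\cC_\kappa$ is strict monoidal and $L$ is a monoidal functor. So the Eilenberg--Zilber shuffle map gives $B_\kappa$ an associative product. The shuffle map is a map of coalgebras, so $B_\kappa$ is a dg bialgebra with $(B_\kappa)_0=\Bbbk$.

We use the same notation for other categories with such a module $L$. In particular $B(\cG)$ is formed with the objects of $\cC_\lambda$. It is a dg coalgebra whose dual computes $\Ext^*_A(L,L)$.

\subsection{The shift of weights}
Consider the $2$-category with the objects and words of $\U$, and with $2$-morphism spaces $\cB_{\kappa+\mu}(X,Y)\oplus\cB_\kappa(X,Y)$. Compositions are taken componentwise. Let $\tilde\U$ be the linear sub-$2$-category generated by
\[
(x,x),\quad(\tau,\tau),\quad(\eta,\eta),\quad(\varepsilon,\varepsilon),\quad(b_{i,k},b_{i,k}),\quad\tilde\eta'=(\eta',x^{\mu_i}\eta').
\]
It contains $(\sigma,\sigma)$ and the pairs given by dots and crossings on the letters $F$. Let $p_1,p_2$ be the two projections.

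For a word $X$, let $s(X)$ be the sum of $d_i\mu_i$ over the letters $E_i$ of $X$. For each generator $X\to Y$, the degree of the second component exceeds that of the first by $s(Y)-s(X)$. So we may grade $\tilde\U$ by the first component.

\begin{Lemma}\label{shift}
Let $Z$ be an ordered word.
\begin{itemize}
\item[(1)] If $Y$ is reverse ordered, then $p_1$ and $p_2$ are both bijective on $\tilde\U(Z,Y)$.
\item[(2)] For every word $Y$, the map $p_1$ is bijective on $\tilde\U(Z,Y)$.
\end{itemize}
\end{Lemma}
\begin{proof}
By Theorem~\ref{basis}, the morphisms between words in the letters $E$ are given by $R\otimes\Pi$ in every weight. Call the pairs $(r,r)$ with $r\in R\otimes\Pi$ \emph{diagonal}. They lie in $\tilde\U$. They are closed under both compositions, because (R3) does not involve the weight. We claim that every element of $\tilde\U(E_{\mathbf i},E_{\mathbf j})$ is diagonal.

Define subspaces $V(W)\subset\bigoplus_{\mathbf j}\tilde\U(W,E_{\mathbf j})$ recursively. Let $V(\emptyset)$ consist of the diagonal elements. Let $V(E_iW)$ be spanned by the elements $r\circ(E_i\otimes v)$, with $r$ diagonal and $v\in V(W)$. Let $V(F_iW)$ be spanned by the elements $(\varepsilon\otimes E_{\mathbf j})\circ(F_i\otimes v)$, where $v\in V(W)$ has target $E_iE_{\mathbf j}$. Each $V(W)$ is stable under postcomposition with diagonal elements.

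We show that these spaces are stable under precomposition with $X\otimes g\otimes Y$, where $g$ is a generator. By the recursive definition we may assume that $X=\emptyset$. For a dot, a crossing, a bubble or $\varepsilon$, the assertion follows from the interchange law. For $g=\eta$, the zigzag relation gives
\[
r\circ\Big(E_i\otimes\big((\varepsilon\otimes E_{\mathbf j})\circ(F_i\otimes v)\big)\Big)\circ(\eta\otimes Y)=r\circ v .
\]
For $g=\tilde\eta'$ we obtain elements $\mathrm{tr}(r)\circ v$, where $v\in V(Y)$, the element $r$ is diagonal, and
\[
\mathrm{tr}(r)=(\varepsilon\otimes1)\circ(F_i\otimes r)\circ(\tilde\eta'\otimes1).
\]
By the basis theorem for $R$, the element $r$ is a sum of elements of the forms
\[
x^m\otimes r_1\qquad\text{and}\qquad (E_i\otimes r_1)\circ\big((\tau\circ(x^m\otimes E_i))\otimes1\big)\circ(E_i\otimes r_2),
\]
with $r_1,r_2$ diagonal. Their partial traces are given by \eqref{circle} and \eqref{curl}. The exponent of $u$ is $m+(\kappa_i+\mu_i)$ in the first component and $(m+\mu_i)+\kappa_i$ in the second. So $\mathrm{tr}(r)$ is diagonal.

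Since $V(E_{\mathbf j})$ contains the identity, it follows that $V(W)$ contains all of $\tilde\U(W,E_{\mathbf j})$. For $W=E_{\mathbf i}$ this proves the claim.

Taking mates with respect to $(\eta,\varepsilon)$ identifies the morphisms from an ordered word to a reverse ordered word with morphisms between words in the letters $E$. This identification commutes with $p_1$ and $p_2$. Hence the claim gives (1).

For (2), suppose that $(0,g)\in\tilde\U(Z,Y)$. By (R1) there are finitely many maps $k_s$ from $Y$ to reverse ordered words, built from $\sigma$ and dotted caps $\varepsilon$, which form a split monomorphism in the weight of the second component. By (1) we have $k_s\circ g=0$ for all $s$. So $g=0$, and $p_1$ is injective.

For surjectivity, the split epimorphisms in (R1) reduce us to the case where $Y$ is ordered. Basis diagrams between ordered words can be drawn using only $\varepsilon$, $\eta'$, bubbles, dots, and crossings of equally oriented strands. All of these lift to $\tilde\U$.
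\end{proof}

Let $\tilde\cC$ be the strict monoidal category with the objects of $\cC_\lambda$ and the morphisms of $\tilde\U$ at $\kappa=\lambda$. Its algebra $\End(\emptyset)$ is the diagonal copy of $\Pi$. Hence the pullbacks of $L$ along $p_1$ and $p_2$ agree. Put $\tilde B=B(\tilde\cC)$. We obtain maps of dg bialgebras
\begin{equation}\label{roof}
B_\nu\xleftarrow{\ p_1\ }\tilde B\xrightarrow{\ p_2\ }B_\lambda .
\end{equation}
Both preserve the internal degree, because the differences $s(Y)-s(X)$ sum to zero along a closed path. By Lemma~\ref{shift}(2) we may regard $\cS_\nu$ as a full subcategory of $\tilde\cC$. A superscript $\le n$ will denote the subcategory, or the subcomplex of a bar complex, which uses only words of length at most $2n$.

\begin{Lemma}\label{p1}
The maps $B(\cS_\nu)^{\le n}\to\tilde B^{\le n}\to B_\nu^{\le n}$ are quasi-isomorphisms for all $n\le\infty$.
\end{Lemma}
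\begin{proof}
The composite is a quasi-isomorphism by Morita invariance. For $Y\in\tilde\cC^{\le n}$, Lemma~\ref{shift}(2) gives
\[
\tilde\cC(-,Y)\Lo_{\cS_\nu^{\le n}}L=\cC_\nu(-,Y)\Lo_{\cS_\nu^{\le n}}L=L(Y).
\]
So the $\tilde\cC^{\le n}$-module $L$ is obtained by derived induction from $\cS_\nu^{\le n}$. Tensoring with $L^*$ shows that the first map is a quasi-isomorphism.
\end{proof}

\subsection{The bar complex of $\cG$}

\begin{Theorem}\label{quotient}
The natural map $\pi:B_\lambda\to B(\cG)$ is a map of right $\tilde B$-module coalgebras, where $\tilde B$ acts on $B(\cG)$ through its counit. It induces a quasi-isomorphism
\[
B_\lambda\Lo_{\tilde B}\Bbbk\longrightarrow B(\cG).
\]
\end{Theorem}
\begin{proof}
We first compute the derived induction of $L$ along $p_2:\cS_\nu\to\cC_\lambda$. If $X$ is reverse ordered, then by Lemma~\ref{shift}(1) the restriction of $\cB_\lambda(-,X)$ along $p_2$ is the projective module $\cB_\nu(-,X)$. By (R1), every word is a summand of a sum of reverse ordered words. Hence the restriction of $\cC_\lambda(-,X)$ is projective for every $X$.

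By adjunction, the $\cS_\nu$-module $L$ is the quotient of $\cS_\nu(\emptyset,-)$ by the submodule generated by $\Pi_+$ and the cups $\eta'$. The functor $p_2$ sends $\eta'$ to $x^{\mu_i}\eta'$. So Lemma~\ref{J} gives
\begin{equation}\label{induced}
\cC_\lambda\Lo_{\cS_\nu}L=\cG(\emptyset,-).
\end{equation}

Next let $g\in\tilde\cC(\emptyset,W)$ with $W\ne\emptyset$. The word $W$ ends with some $E_i$. By adjunction and Lemma~\ref{shift}(2) we have $g=(g'\otimes E_i)\circ\tilde\eta'$. Thus $X\otimes p_2(g)\in\cJ$ for every word $X$. The same holds for $g\in\Pi_+$.

Let $M$ be a left $\cG$-module. Consider the map $M(X)\otimes L(W)\to M(XW)$ which is the identity for $W=\emptyset$ and zero otherwise. By the previous paragraph it is natural in $(X,W)\in\cC_\lambda\times\tilde\cC$. So the shuffle product makes $B(L^*,\cC_\lambda,M)$ a right $\tilde B$-module. Every shuffle with an element of $\tilde B$ of positive degree has an entry in $\cJ$. This proves the first assertion, and it gives a natural map
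\[
\Theta_M:B(L^*,\cC_\lambda,M)\Lo_{\tilde B}\Bbbk\longrightarrow B(L^*,\cG,M).
\]
Both sides are exact in $M$ and commute with direct sums. So it suffices to show that $\Theta_M$ is a quasi-isomorphism for $M=\cG(W,-)$ with $W\in\cC_\lambda$. The theorem is then the case $M=L$.

If $W=F_iW'$, then $M=\cG(W',E_i-)$. The left side is acyclic by Lemma~\ref{vanish}, and the right side computes $L^*(W)=0$.

If $W=\emptyset$, consider the map of right $\tilde B$-modules $\tilde B\to B(L^*,\cC_\lambda,M)$ given by the action on $1_\emptyset$. Its restriction to $B(\cS_\nu)$ is a quasi-isomorphism by \eqref{induced}. So it is a quasi-isomorphism by Lemma~\ref{p1}. Hence both sides of $\Theta_M$ have homology $\Bbbk$, spanned by $1_\emptyset$.
\end{proof}

\begin{rem}
This section used only (R1)--(R3) and Theorem~\ref{basis}, and from (R3) only its independence of the weight. So Theorem~\ref{quotient} holds in every Kac--Moody type and over every field for which the basis theorem is known. Through \cite{BSW}, this includes the cyclotomic oriented Brauer categories $\mathcal{OB}(\mathbf u,\mathbf u)$ of \cite{GRS} in any characteristic.
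\end{rem}

\section{Bar constructions and current algebras}
In this section $B=B_\lambda$ and $\cC=\cC_\lambda$. The filtration $B^{\le n}$ is multiplicative, bounded below and exhaustive. The first page of its spectral sequence is the dg algebra
\[
\mathsf E=\bigoplus_{n\ge0}\mathsf E_n,\qquad\mathsf E_n=H(B^{\le n}/B^{\le n-1}),\qquad d:\mathsf E_n\to\mathsf E_{n-1}.
\]
We will identify it with $U(\fl_\lambda)$.

\subsection{The first page}
Let $\bar\cC_n$ and $\bar\cC_n^\circ$ be the full subcategories of $\bar\cB_{2n}$ and $\bar\cB_{2n}^\circ$ on the objects of $\cC$. Consider the complexes of right and left $\bar\cC_n$-modules
\[
\mathbb M_n=L^*\Lo_{\cC^{\le n}}\bar\cC_n,\qquad\mathbb M'_n=\bar\cC_n\Lo_{\cC^{\le n}}L .
\]

\begin{Lemma}\label{M}
The complexes $\mathbb M_n$ and $\mathbb M'_n$ have homology only in degree $n$. Their homologies $M_n$ and $M'_n$ are killed by $\Pi_+$. If $E_{\mathbf i}$ and $E_{\mathbf j}$ have weight $\beta$, then
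\[
M'_n(F_{\mathbf i}E_{\mathbf j})\cong R(E_{\mathbf i},E_{\mathbf j}),\qquad
M_n(F_{\mathbf i}E_{\mathbf j})\cong R(E_{\mathbf j},E_{\mathbf i}),
\]
with internal degrees raised by $(\lambda+\rho,\beta)$. These isomorphisms are natural in $E_{\mathbf j}$. The algebra $R^F_\beta$ acts on the variable $E_{\mathbf i}$ through a graded anti-isomorphism $R_\beta^F\to R_\beta^E$, which matches the idempotents and dots of $F_{\mathbf i}$ with those of $E_{\mathbf i}$.
\end{Lemma}
\begin{proof}
We treat $\mathbb M'_n$. The other case uses the versions of the same lemmas for left modules. Put $\Psi(V)=\Delta(V)\Lo_{\cB}L$. By Lemma~\ref{triang}(2), a module $\Delta(X)$ with $\ell(X)=2n$ has a projective resolution involving only words of length at most $2n$. Hence $\mathbb M'_n(X)=\Psi(\bar P_X)$.

Lemmas~\ref{ses} and~\ref{vanish} give a natural isomorphism
\[
\Psi(F_iV)\cong\Psi\big(V(E_i-)\big)[1]
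\]
for projective $V$. It matches the dots on $F_i$ and $E_i$. Internal degrees on the right are raised by $d_i(1+\lambda_i)=(\lambda+\rho,\alpha_i)$.

By Lemma~\ref{triang}(3), the functor $V\mapsto V(E_i-)$ commutes with the functors $F_j$. It preserves projectives by the basis theorem for $R$. Applying the isomorphism $n$ times, we get
\[
\Psi(\bar P_{F_{\mathbf i}E_{\mathbf j}})\cong\Psi\big(\bar P_{E_{\mathbf j}}(E_{\mathbf i}-)\big)[n]
=\big(R(E_{\mathbf i},E_{\mathbf j})\otimes\Pi\big)\otimes_\Pi\Bbbk\,[n].
\]
The action of $R_\beta^F$ commutes with that of $R_\beta^E$. So it is given by a graded anti-homomorphism $R_\beta^F\to R^E_\beta$ which matches idempotents and dots. This map is injective on the centre, since the centre consists of symmetric polynomials in the dots.

The algebra $R_\beta$ is free over its centre and becomes a matrix algebra over the fraction field \cite{KL1}. So every non-zero ideal meets the centre, and the map is injective. It is bijective because the graded dimensions agree.
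\end{proof}

Let $\mathsf N_n=\Tor^{\bar\cC_n^\circ}(M_n,M'_n)$, with $\Tor_j$ placed in homological degree $2n+j$. We have $\mathsf N_n=\bigoplus_{|\beta|=n}\mathsf N_\beta$, where $\beta$ is the total weight of the letters $E$. Shuffles give natural maps $M_m(X)\otimes M_n(Y)\to M_{m+n}(XY)$, and similarly for $M'$. With these maps, the external product of $\Tor$-groups makes $\mathsf N=\bigoplus_n\mathsf N_n$ an algebra.

\begin{Lemma}\label{E1}
We have $\mathsf E_0=\Lambda(\Pi_+/\Pi_+^2)$. The algebra $\mathsf N$ is a subalgebra of $\mathsf E$, and multiplication $\mathsf N\otimes\mathsf E_0\to\mathsf E$ is bijective.
\end{Lemma}
\begin{proof}
The first statement holds because $B^{\le0}$ is the bar complex of the polynomial algebra $\Pi$. By Lemma~\ref{triang}(2), the bimodule $\cC^{\le n}\Lo_{\cC^{\le n-1}}\cC^{\le n}$ is the ideal $\cI_{2n}$. Hence the natural maps
\[
B^{\le n}\longleftarrow B(L^*,\cC^{\le n},\cC^{\le n},\cC^{\le n},L)\longrightarrow B(L^*,\cC^{\le n},\bar\cC_n,\cC^{\le n},L)
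\]
induce a quasi-isomorphism $B^{\le n}/B^{\le n-1}\simeq\mathbb M_n\Lo_{\bar\cC_n}\mathbb M'_n$. Here the double bar constructions are the diagonals of bisimplicial vector spaces. Both maps commute with the tensor product at the simplicial level, and hence with shuffles.

By Lemma~\ref{M} it follows that $\mathsf E_n=\Tor^{\bar\cC_n}(M_n,M'_n)[2n]$, and that the product of $\mathsf E$ is the external product. Finally, $\bar\cC_n=\bar\cC_n^\circ\otimes\Pi$, and $\Pi_+$ kills $M_n$ and $M'_n$. The K\"unneth formula completes the proof.
\end{proof}

\begin{Lemma}\label{bound}
In each weight $\beta$ and each bidegree, $\dim\mathsf N\le\dim U(\n_\Omega)$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{M}, the space $\mathsf N_\beta$ is the twisted Hochschild homology $HH(R_\beta,(R_\beta)_\psi)$, shifted by $t^{2|\beta|}q^{2(\lambda+\rho,\beta)}$. Here $\psi$ is a graded automorphism of $R_\beta$ which fixes the idempotents $1_{\mathbf i}$. It therefore fixes the graded character, and hence the isomorphism class, of each simple module.

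By \cite{BKM,KLo}, the algebra $R_\beta$ has a chain of ideals generated by idempotents, with one layer for each way of writing $\beta=\sum_{\alpha\in\Phi^+}c_\alpha\alpha$ with $c_\alpha\in\mathbb N$. A layer has the form
\[
\bar Re\bar R\cong\bar Re\otimes_De\bar R .
\]
Here $\bar R$ is the quotient by the preceding ideal, $e$ is an idempotent, and $\bar Re$ and $e\bar R$ are free over $D=e\bar Re$. The algebra $D$ is the tensor product over $\alpha$ of the algebras of symmetric polynomials in $c_\alpha$ variables of degree $2d_\alpha$.

The automorphism $\psi$ preserves the chain, and $(e\bar R)_\psi\cong e\bar R$ as right $\bar R$-modules. Each layer is a projective idempotent ideal of $\bar R$, so $\Tor$-groups of $\bar R$-modules over $R_\beta$ and over $\bar R$ agree. Hence the Hochschild homology of $R_\beta$ with coefficients in the twisted layer is
\[
HH\big(D,\ (e\bar R)_\psi\Lo_{R_\beta}\bar Re\big)=HH(D,D_{\psi'})
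\]
for some graded automorphism $\psi'$ of $D$.

This is computed by a Koszul complex with the same graded dimension as the algebra $\Omega_D^\bullet$ of differential forms. By Solomon's theorem \cite{So}, we have $\Omega_D^\bullet\cong\bigotimes_\alpha\Sym^{c_\alpha}(\Omega_\alpha)$, with symmetric powers taken in the super sense. The sum of these spaces over all layers is the $\beta$-weight space of $\Sym(\n_\Omega)$.
\end{proof}

\subsection{Identification of the first page}
Define $p_{i,k}\in\Pi$ by $\log b_i(u)=-\sum_kp_{i,k}u^{-k}/k$. Identify $\mathsf E_0$ with $\Lambda(\h_\Omega^1)$ by sending $[p_{i,k}]$ to $h_i(d(z_i^k))$.

The objects of $\bar\cC_1^\circ$ are the words $F_iE_i$, with endomorphism algebras $\Bbbk[x^F,x^E]$. On $F_iE_i$, the modules $M_1$ and $M'_1$ are copies of $\Bbbk[x]$, generated by $[\varepsilon]$ and $[\eta']$. So
\[
\mathsf N_{\alpha_i}=\Tor^{\Bbbk[x^F,x^E]}(\Bbbk[x],\Bbbk[x])\cong\Omega_i .
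\]
Write $\mathsf e_i(a)$ for the class corresponding to $a\in\Omega_i$. In $B$, the classes $\mathsf e_i(z_i^m)$ and $\mathsf e_i(z_i^mdz_i)$ are represented by
\begin{equation}\label{chains}
[\,\varepsilon\,|\,x^m\eta'\,]\qquad\text{and}\qquad[\,\varepsilon\,|\,x^E-x^F\,|\,x^m\eta'\,].
\end{equation}

Each formula in the next lemma holds up to one universal sign, which depends only on the conventions for bar complexes. We remove these signs by changing, if necessary, the sign of all $[p_{i,k}]$, of all $\mathsf e_i(a)$, and of $\iota$.

\begin{Lemma}\label{formulas}
\begin{itemize}
\item[(1)] If $v\in\h_\Omega^1$ and $[v,e_j(a)]=e_j(a')$ in $\g_\Omega$, then $[v,\mathsf e_j(a)]=\mathsf e_j(a')$ in $\mathsf E$.
\item[(2)] We have $d\,\mathsf e_i(a)=[f_\lambda,e_i(a)]\in\h_\Omega^1$.
\item[(3)] There is an odd derivation $\iota$ of $\mathsf N$ with $\iota\,\mathsf e_i(a)=\mathsf e_i(\iota a)$.
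\end{itemize}
\end{Lemma}
\begin{proof}
By (R3) we have $p_{i,k}\otimes E_j=E_j\otimes p_{i,k}+g(x)$. Here $g(x)=2x^k$ if $i=j$, and $g=0$ if $a_{ij}=0$. If $a_{ij}<0$, then $g(x)=-\sum y^k$, summed over the roots $y$ of $y^{-a_{ij}}=x^{-a_{ji}}$. A check of the possible root lengths gives $[h_i(z_i^k),e_j(a)]=e_j(g(z_j)a)$. In the same way, $[h_i(d(z_i^k)),e_j(a)]=e_j(dg(z_j)\,a)$.

On $F_jE_j$, the bubble $p_{i,k}$ in the leftmost region equals the same bubble in the rightmost region plus $g(x^E)-g(x^F)$. The corresponding summand of $\mathsf E_1$ is the algebra $\Tor^{\Pi[x^F,x^E]}(\Bbbk[x],\Bbbk[x])$. Left and right multiplication by $[p_{i,k}]$ act on it by the $\Tor_1$-classes of the left and the right bubble. So their supercommutator is multiplication by $dg$. This proves (1).

The second chain in \eqref{chains} is a cycle. The boundary of the first is $\pm[\varepsilon\circ x^m\eta']$. By \eqref{circle}, we have $\varepsilon\circ x^m\eta'=b_{i,N}\equiv-p_{i,N}/N$ modulo $\Pi_+^2$, where $N=m+\lambda_i+1$. The class of this element is $-h_i(z_i^{m+\lambda_i}dz_i)$. This proves (2).

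By (R1) and Lemma~\ref{triang}(3), half the degree of the $R^E$-factor defines a grading on the categories $\bar\cC_n^\circ$ which is additive under tensor products. Let $\delta$ be the corresponding derivation. On $B(M_n,\bar\cC^\circ_n,M'_n)$ consider the map
\[
m[g_1|g_2|\cdots|g_k]m'\longmapsto(-1)^n\,m\delta(g_1)[g_2|\cdots|g_k]m' .
\]
It anticommutes with the differential, and it is an odd derivation for the shuffle product. Since $\delta(x^E-x^F)=d_ix^E$, it acts on $\mathsf N_{\alpha_i}$ as stated in (3).
\end{proof}

\begin{Prop}\label{page}
There is an isomorphism of dg algebras $\mathsf E\cong U(\fl_\lambda)$ which is the identity on $\h^1_\Omega$ and sends $\mathsf e_i(a)$ to $e_i(a)$. Under these isomorphisms for $\nu$ and $\lambda$, the map of first pages induced by \eqref{roof} is $U(\varphi)$.
\end{Prop}
\begin{proof}
Let $\mathsf T$ be the free algebra on $\bigoplus_i\Omega_i$. Let $u:\mathsf T\to U(\n_\Omega)$ and $v:\mathsf T\to\mathsf N$ send $a\in\Omega_i$ to $e_i(a)$ and $\mathsf e_i(a)$. The map $u$ is surjective by Lemma~\ref{lie}(1). We prove that $\ker v\subset\ker u$ by induction on the height.

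Let $y\in\ker v$ have weight $\beta\ne0$, and fix a basis $\{w_s\}$ of $\Lambda(\h_\Omega^1)$. Compute $d\,v(y)$ and $d\,u(y)$ by the Leibniz rule, and move the elements of $\h_\Omega^1$ to the right. By Lemma~\ref{formulas}(1) and (2), the two computations are the same. So
\[
d\,v(y)=\sum_sv(y_s)w_s,\qquad d\,u(y)=\sum_su(y_s)w_s
\]
for the same elements $y_s\in\mathsf T$, all of smaller height. Lemma~\ref{E1} gives $v(y_s)=0$, so $u(y_s)=0$ by induction. Thus $d\,u(y)=0$. Separating weights, we find that
\[
[f_i(z_i^{\lambda_i}dz_i),u(y)]=0\qquad(i\in I).
\]
By Lemma~\ref{formulas}(3) we have $\iota y\in\ker v$, so the same equation holds for $u(\iota y)=\iota\,u(y)$. Applying $\iota$ to the displayed equation now gives $[f_i(z_i^{\lambda_i+1}),u(y)]=0$. By Lemma~\ref{lie}(2), we conclude that $u(y)=0$.

So the subalgebra $v(\mathsf T)$ of $\mathsf N$ maps onto $U(\n_\Omega)$. Lemma~\ref{bound} forces $v(\mathsf T)=\mathsf N\cong U(\n_\Omega)$. The first statement now follows from Lemmas~\ref{E1} and~\ref{formulas}.

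By Lemma~\ref{p1}, the map $p_1$ is an isomorphism on first pages. The chains \eqref{chains} for the weight $\nu$ lie in $B(\cS_\nu)\subset\tilde B$. The map $p_2$ replaces $m$ by $m+\mu_i$ in them, and it fixes the bubbles. Hence the induced map agrees with $U(\varphi)$ on generators.
\end{proof}

\subsection{The cohomology of $B_\lambda$}
For an augmented dg algebra $D$, put $\cO(D)=\Ext_D(\Bbbk,\Bbbk)$. Give $U(\fl_\lambda)$ a third grading $w$, equal to the homological degree minus the height. It is preserved by $d$ and by $\varphi$.

\begin{Prop}\label{O}
The algebra $\cO(U(\fl_\lambda))$ is polynomial. Its generators are dual to a basis of $H(\fl_\lambda)$, with cohomological degrees raised by one. Its part of third degree $w$ lies in cohomological degree $2w$. There are isomorphisms of bigraded algebras
\[
\cO(B_\lambda)\cong\cO(U(\fl_\lambda)),\qquad\cO(\tilde B)\cong\cO(U(\fl_\nu)),
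\]
under which $p_2^*$ corresponds to $\varphi^*$.
\end{Prop}
\begin{proof}
By Lemma~\ref{lie}(3), the space $H(\fl_\lambda)$ is a quotient of the odd part of $\fl_\lambda$. An odd element of height $k$ has homological degree $2k+1$ and $w=k+1$. Filter the Chevalley--Eilenberg complex of $\fl_\lambda$ by word length. The first page is $\Sym(H(\fl_\lambda)^*[-1])$, and it lies in even degrees. So the spectral sequence collapses. The cohomology is graded commutative with polynomial associated graded algebra. This proves the first three statements.

Now use Deligne's shifted filtration
\[
G^wB_m=\{b\in B_m^{\le m-w}: db\in B_{m-1}^{\le m-w-1}\}.
\]
It is decreasing, exhaustive and multiplicative, and $G^wB_m=0$ for $w>m$. The natural map $\mathrm{gr}_GB\to(\mathsf E,d)$ is a quasi-isomorphism of dg algebras \cite[\S1.3]{De}. Under Proposition~\ref{page}, the index $w$ is the third grading. This grading is non-negative, so $G^0B\to B$ is a quasi-isomorphism.

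The filtration induced on the bar construction of $G^0B$ is finite in each degree. Its $w$-th graded piece has homology only in degree $2w$, by the first part of the proof. Hence $\Tor^B_{2w}(\Bbbk,\Bbbk)$ is canonically the homology of this graded piece, and the odd $\Tor$-groups vanish. This identification respects coproducts and is natural for filtered maps. Dualize, and apply the same argument to $\tilde B$ and to $p_2$.
\end{proof}

\section{Proof of Theorem~\ref{main}}
Call a non-negatively graded dg bialgebra $D$ with an internal grading \emph{even} if the following conditions hold.
\begin{itemize}
\item[(a)] $D_0=\Bbbk$, and $H_{>0}(D)$ lies in positive internal degrees.
\item[(b)] $H(D)$ is finite dimensional in each internal degree.
\item[(c)] $\cO(D)$ is a polynomial algebra on generators of even cohomological degree.
\end{itemize}
By Propositions~\ref{page} and~\ref{O}, the bialgebras $B_\lambda$, $\tilde B$, $U(\fl_\lambda)$ and $U(\fl_\nu)$ are even.

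The derived $\infty$-category of graded right dg $D$-modules is monoidal under $\otimes_\Bbbk$, with unit $\Bbbk$. So $\mathbf R\!\End_D(\Bbbk)$ is an $\mathbb E_2$-algebra with an internal grading. The thick subcategory generated by the internal shifts of $\Bbbk$ is monoidally equivalent to the category of perfect graded modules over this $\mathbb E_2$-algebra \cite[\S7.1.2]{Lu}.

\begin{Lemma}\label{formal}
If $D$ is even, then $\mathbf R\!\End_D(\Bbbk)$ is equivalent, as a graded $\mathbb E_2$-algebra, to the commutative algebra $\cO(D)$.
\end{Lemma}
\begin{proof}
By the formality of the little discs operad \cite{Ta}, we may replace $\mathbf R\!\End_D(\Bbbk)$ by a dg Gerstenhaber algebra $C$. Write $\cO(D)=\Sym(Y)$. The abelian Lie algebra $Y[1]$ has its standard free resolution, with generators $\Sym^{\ge1}(Y[2])[-1]$. Hence $\Sym(Y)$, with zero bracket, has a resolution which is free as a Gerstenhaber algebra on $\Sym^{\ge1}(Y[2])[-2]$. All these generators have even degree. The differential of a generator in $\Sym^k$ involves only generators in $\Sym^{<k}$.

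Map $Y$ to representing cocycles in $C$, and extend the map by induction on $k$. Each obstruction is a cohomology class of $C$ of odd degree, so it vanishes. The resulting map is the identity on cohomology. All choices can be made homogeneous for the internal grading.
\end{proof}

\begin{Lemma}\label{homog}
Let $\phi:D'\to D$ be a map of even dg bialgebras. There is an isomorphism of bigraded $\cO(D')$-modules
\[
\Ext_{D'}(D,\Bbbk)\cong\Tor^{\cO(D)}(\cO(D'),\Bbbk),
\]
where cohomological degrees in $\Tor_j$ are lowered by $j$. It identifies the map $\cO(D')\to\Ext_{D'}(D,\Bbbk)$ induced by the counit with the quotient map onto $\Tor_0$. It respects any further grading which $\phi$ preserves.
\end{Lemma}
\begin{proof}
Let $y_1,y_2,\ldots$ be polynomial generators of $\cO(D)$, listed in order of increasing internal degree. If there are infinitely many, these degrees tend to infinity. Regard $y_j$ as a map from $\Bbbk$ to a shift of $\Bbbk$ in the derived category of $D$. Let $C_j$ be its fibre, and put $C^{(m)}=C_1\otimes\cdots\otimes C_m$. By the interchange law, $1\otimes y_j$ acts on $\Ext_D(-,\Bbbk)$ as multiplication by $y_j$. The long exact sequences therefore give
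\[
\Ext_D(C^{(m)},\Bbbk)=\cO(D)/(y_1,\ldots,y_m).
\]
The class of degree zero in $H(C^{(m)})$ defines compatible maps $D\to C^{(m)}$. The $m$-th map is an isomorphism on $\Tor^D(-,\Bbbk)$ in internal degrees below that of $y_{m+1}$. By (a) and Nakayama's lemma, it is an isomorphism on homology in the same range. Using (a) for $D'$, we obtain
\[
\Ext_{D'}(D,\Bbbk)=\varinjlim_m\Ext_{D'}(C^{(m)},\Bbbk).
\]

Restriction along $\phi$ is monoidal. So, over $D'$, the module $C^{(m)}$ is the tensor product of the fibres of $\phi^*y_1,\ldots,\phi^*y_m$. By Lemma~\ref{formal}, we may compute this tensor product in the ordinary derived category of the commutative algebra $\cO(D')$. There its dual is the Koszul complex of $\phi^*y_1,\ldots,\phi^*y_m$. The limit of the homologies of these complexes is $\Tor^{\cO(D)}(\cO(D'),\Bbbk)$. The statement about the counit comes from the term $m=0$. Every step can be carried out with a further grading.
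\end{proof}

\begin{Lemma}\label{koszul}
The algebra $\Ext_{U(\fl_\nu)}(U(\fl_\lambda),\Bbbk)$, with the convolution product, is isomorphic to $H(K(\lambda,\mu))$.
\end{Lemma}
\begin{proof}
Let $\mathfrak a_0$ and $\mathfrak a_1$ be the spans of the elements $e_\alpha(z_\alpha^k)$ and $e_\alpha(z_\alpha^kdz_\alpha)$, respectively, with $0\le k<m_\alpha$. By Lemma~\ref{lie}(4), the space $\mathfrak a_0\oplus\mathfrak a_1$ is a complement to $\varphi(\fl_\nu)$.

By the PBW theorem, $U(\fl_\lambda)$ is free over $U(\fl_\nu)$. It is bounded below, so it is semifree. Hence the required algebra is the cohomology of the graded dual of the dg coalgebra $Q=U(\fl_\lambda)\otimes_{U(\fl_\nu)}\Bbbk$. Symmetrization in the first factor gives an isomorphism of coalgebras $\Sym(\mathfrak a_0)\otimes\Lambda(\mathfrak a_1)\to Q$.

The odd part of $\fl_\lambda$ is abelian and is killed by $d$. So, for $X\in\mathfrak a_0$ and $\omega\in\Lambda(\mathfrak a_1)$, we have an identity of formal series
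\[
d(e^X\omega)=[f_\lambda,e^X]\,\omega=e^X\big(e^{-\ad X}f_\lambda-f_\lambda\big)\,\omega .
\]
In $Q$, the middle factor may be replaced by its projection to $\mathfrak a_1$. The dual of $Q$ is therefore $K(\lambda,\mu)$, with the degrees of Definition~\ref{Kos}.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main}.}
Put $\cO_\kappa=\cO(U(\fl_\kappa))$. We have isomorphisms of bigraded $\cO_\nu$-modules
\[
\Ext_A(L,L)\cong\Ext_{\tilde B}(B_\lambda,\Bbbk)\cong\Tor^{\cO_\lambda}(\cO_\nu,\Bbbk)\cong\Ext_{U(\fl_\nu)}(U(\fl_\lambda),\Bbbk)\cong H(K(\lambda,\mu)).
\]
The first is Theorem~\ref{quotient}. The second is Lemma~\ref{homog} for $p_2$, combined with Proposition~\ref{O}. The third is Lemma~\ref{homog} for $U(\varphi)$, and the last is Lemma~\ref{koszul}.

Since $\pi$ is a map of module coalgebras, the first isomorphism takes the Yoneda product to the convolution product. The counits of $B_\lambda$ and $U(\fl_\lambda)$ are also maps of module coalgebras. So the $\cO_\nu$-module structures at both ends of the chain come from algebra homomorphisms out of $\cO_\nu$. By Lemma~\ref{homog}, both homomorphisms have image $\Tor_0^{\cO_\lambda}(\cO_\nu,\Bbbk)$.

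It remains to identify this image, for which we use the third grading. By Proposition~\ref{O}, the group $\Tor_j$ lies in cohomological degree $2w-j$. The same is true of the part of $K(\lambda,\mu)$ of degree $j$ in the variables $\xi$. So $\Tor_0$ corresponds to the part $j=0$ of $H(K(\lambda,\mu))$, which is $Z(\lambda,\mu)$. \qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{exterior}.}
By Lemma~\ref{formal}, the dual of the bar construction of $B_\lambda$ is quasi-isomorphic to the polynomial algebra $\cO_\lambda$. Bar--cobar duality gives $H(B_\lambda)\cong\Ext_{\cO_\lambda}(\Bbbk,\Bbbk)$. By Proposition~\ref{O}, this is the exterior algebra on $H(\fl_\lambda)$.

Now $H(B_\lambda)$ is a connected Hopf algebra, so it is primitively generated by the Hopf--Samelson theorem. Hence its dual, the Yoneda algebra of $L$, is also an exterior algebra. By Lemma~\ref{lie}(3), the space $H(\fl_\lambda)$ is the odd part of $\fl_\lambda$ modulo a copy of the even part with homological degrees lowered by one. This gives the product formula. \qed

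\medskip
\noindent\textbf{Proof of Corollary~\ref{unknot}.}
In \cite{We1}, the homology of the unknot coloured by $V(\mu)$ is, up to a shift, $\Ext^*(L_\mu,L_\mu)$. Here $L_\mu$ is the unique simple module killed by all $E_i$ and $F_i$ over the tensor product algebra attached to $V(\mu)$ and its dual. By \cite[\S5]{We2} and the graded uniqueness theorem of \cite[\S6]{LW}, the tensor product algebra of $V(\mu)^*\otimes V(\mu)$ is equivariantly graded Morita equivalent to $A$ for $\lambda=0$. This equivalence takes $L_\mu$ to $L$. The order of the two factors does not matter, since the diagram automorphism $-w_0$ gives $K(0,\mu)\cong K(0,-w_0\mu)$.

Now apply Theorem~\ref{main}. The Poincar\'e series is rational because $H(K(0,\mu))$ is finitely generated over $\Bbbk[a_{\alpha,k}]$. \qed

\medskip
\noindent\textbf{Proof of Corollary~\ref{examples}.}
The polynomials $s_{\alpha,0}$ involve only the variables $a_{\alpha,0}$. They define the zero scheme of the vector field $f=\sum f_i$ on the big cell of $G/P_\mu$. This vector field has a single zero on $G/P_\mu$, so the $s_{\alpha,0}$ form a regular sequence. By \cite{AC,CL}, the quotient ring is $H^*(G/P_\mu)$, with $a_{\alpha,0}$ in degree $2|\alpha|$. Under this isomorphism, the value $c$ of $\mu$ on the Cartan component of $e^{-\ad X(0)}f$ is, up to sign, the first Chern class of an ample line bundle. If $\mu$ is minuscule there are no other variables, and (1) follows.

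Let $\mu=\theta$ be the highest root. The only other variables are $y=a_{\theta,1}$ and $\xi=\xi_{\theta,1}$, of degrees $Y$ and $tq^2Y$. Since $e_\theta\otimes z$ is central in $\n_\Omega$, we have $s_{\theta,1}=cy$. So $K(0,\theta)$ is quasi-isomorphic to $H^*(G/P_\theta)[y]\otimes\Lambda[\xi]$ with $d\xi=cy$. Its homology is
\[
H^*(G/P_\theta)\ \oplus\ \big(y\,\Bbbk[y]\otimes\operatorname{coker}c\big)\ \oplus\ \big(\xi\,\Bbbk[y]\otimes\ker c\big).
\]
The Poincar\'e polynomial of $G/P_\theta$ is $\sum_i(T^{n_i-1}+T^{n_i}+\cdots+T^{2h-2-n_i})$. By the hard Lefschetz theorem, the cokernel and kernel of $c$ have Poincar\'e polynomials $\sum_iT^{n_i-1}$ and $\sum_iT^{2h-2-n_i}$. This proves (2). \qed

\begin{rem}
At $t=-1$, Theorem~\ref{main} gives the Euler characteristic
\[
\prod_{\alpha\in\Phi^+}\frac{1-q^{2(\nu+\rho,\alpha)}}{1-q^{2(\lambda+\rho,\alpha)}} .
\]
Up to a power of $q$, this is the ratio of the quantum dimensions of $V(\nu)$ and $V(\lambda)$. For $\mathfrak{sl}_2$, Corollary~\ref{examples}(2) gives
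\[
1+t^2q^2+\frac{t^2q^4+t^5q^8}{1-t^2q^4},
\]
in agreement with the direct calculation in \cite[\S8.3]{SS}.

Corollary~\ref{examples}(1) does not extend to the other types. Let $\g=\mathfrak{sp}_4$, and let $V(\mu)$ be the vector representation. There are three even variables $a,b,c$, of heights $1,2,3$. Up to non-zero scalars, the equations are $a^2$, $b^2$, and $c$ plus a multiple of $ab$. So $\Ext_A^*(L,L)\cong\Bbbk[a,b]/(a^2,b^2)$. This algebra has the Betti numbers of a three-dimensional quadric, but it is not isomorphic to the cohomology ring of the quadric.
\end{rem}

\end{document}
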